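\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\lest}{\preceq_{\mathrm{st}}}

\numberwithin{equation}{section}

\begin{document}

\title{Existence of football models with Bradley--Terry win probabilities}
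\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The football model turns a doubly stochastic matrix of order $n$ into a random tournament on $n$ teams: the rows are the laws of independent numbers of goals, and the higher number wins. We prove that the win probabilities of every Bradley--Terry model arise in this way, which answers a question of Aldous and Kolesnik. The goal distributions can be chosen with full support, stochastically ordered, and continuous in the strengths of the teams. For Thurstone's model the answer is negative for every $n\geq3$. The proof rests on an explicit flow which drives the strengths apart, and along which the win probability of two randomly relabelled teams is a martingale.
\end{abstract}

\section{Introduction}

The study of score sequences goes back to Landau \cite{La53}, who determined which integer vectors can record the numbers of wins in a round-robin tournament among $n$ teams. Moon \cite{Mo63} extended this result to random tournaments. A non-decreasing vector $x\in\RR^n$ lists the expected numbers of wins in some random tournament if and only if
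\begin{equation}\label{eq:moon}
\sum_{i=1}^k x_i\geq\binom k2\quad\text{for }k=1,\dots,n,\qquad\text{with equality for }k=n,
\end{equation}
that is, if and only if $x$ is majorized by $(0,1,\dots,n-1)$.

There are two rather different ways of building a tournament with given mean scores. The first is the model of Zermelo \cite{Ze29} and of Bradley and Terry \cite{BrTe52}, which Joe \cite{Jo88} obtained by maximizing entropy. The second is the football model of Aldous and Kolesnik \cite{AlKo22}. It reads \eqref{eq:moon} as a convex order relation, takes a martingale coupling from Strassen's theorem \cite{St65}, and uses its conditional laws as distributions of numbers of goals. Kolesnik and Sanchez \cite{KoSa23} carried both constructions over to other root systems. More recently, Guo, Juillet and Tang \cite{GuJuTa25} gave two explicit football models with prescribed mean scores, one by entropic martingale transport and one by shadow couplings. Their goal distributions are stochastically ordered, a property whose availability for martingale couplings on the line is due to M\"uller and R\"uschendorf \cite{MuRu01}.

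All these football models are fitted to the mean scores, which amounts to $n-1$ linear conditions. At the end of \cite[Section~4]{AlKo22}, Aldous and Kolesnik ask whether the football model can always reproduce the individual win probabilities of the Bradley--Terry model. This is a system of $\binom n2$ quadratic equations, to be solved in the Birkhoff polytope. To our knowledge the question has remained open, and we answer it in this article.

\paragraph{The football model.}
Throughout, $n\geq2$. A \emph{tournament matrix} is a matrix $p\in[0,1]^{n\times n}$ with $p_{ij}+p_{ji}=1$ for all $i,j$, so that $p_{ii}=1/2$. Its \emph{mean scores} are $x_i=\sum_{j\neq i}p_{ij}$. We write $\Dcal_n$ for the set of doubly stochastic matrices of order $n$.

\begin{definition}[Football matrix]\label{def:football}
The \emph{goal distributions} of $A\in\Dcal_n$ are $\mu_i=\sum_{k=1}^nA_{ik}\delta_{k-1}$, $i=1,\dots,n$. A tournament matrix $p$ is a \emph{football matrix} if, for some $A\in\Dcal_n$ and independent random variables $X_i\sim\mu_i$,
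\begin{equation}\label{eq:football}
p_{ij}=\PP(X_i>X_j)+\tfrac12\PP(X_i=X_j),\qquad i\neq j.
\end{equation}
\end{definition}

Let $H$ be the matrix with entries $1$ below the diagonal, $1/2$ on it, and $0$ above it. Then \eqref{eq:football} reads $p=AHA^T$. In particular, the football matrices form a compact set. The columns of $A$ sum to one and the $k$-th row of $H$ sums to $k-1/2$, so we recover the observation from \cite{AlKo22} that
\begin{equation}\label{eq:means}
x_i=\mean(\mu_i),\qquad i=1,\dots,n.
\end{equation}

\paragraph{The Bradley--Terry model.}
In this model each team is described by a single positive number.

\begin{definition}[Bradley--Terry matrix]
The \emph{Bradley--Terry matrix} with strengths $u\in(0,\infty)^n$ is the tournament matrix
\[
P(u)=\Bigl(\frac{u_i}{u_i+u_j}\Bigr)_{i,j=1}^n .
\]
We denote its vector of mean scores by $x(u)$.
\end{definition}

Equivalently, $P(u)_{ij}=L(\lambda_i-\lambda_j)$, where $\lambda_i=\log u_i$ and $L(t)=e^t/(1+e^t)$. Note that $x_i(u)\leq x_j(u)$ if and only if $u_i\leq u_j$. Among the tournament matrices with given mean scores $x$, exactly one maximizes the entropy $-\sum_{i\neq j}p_{ij}\log p_{ij}$. Joe's theorem, in the form proved in \cite[Section~3.2]{AlKo22}, states that this maximizer is a Bradley--Terry matrix whenever the inequalities in \eqref{eq:moon} are strict for all $k<n$.

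\begin{remark}[On the ranks in Luce's model]
Independent Gumbel variables with locations $\log u_i$ have win probabilities $P(u)$. The laws of their ranks form a doubly stochastic matrix with mean scores $x(u)$, which makes this matrix an obvious candidate. However, the ranks are dependent, while the football model samples them independently. For $u=(1,1,2,3)$, the ranks of the last two teams have laws $(31,54,65,60)/210$ and $(5,13,22,30)/70$ on $\{0,1,2,3\}$. Formula \eqref{eq:football} then gives $p_{43}=2519/4200$, whereas $P(u)_{43}=2520/4200$.
\end{remark}

\paragraph{The factorization problem.}
The question of Aldous and Kolesnik is whether, for every $u\in(0,\infty)^n$, the equation
\begin{equation}\label{eq:problem}
P(u)=AHA^T,\qquad A\in\Dcal_n,
\end{equation}
has a solution. An important role is played by the quantities
\[
\tau_{ik}(u):=\frac{|u_k-u_i|}{u_k+u_i}\in[0,1),\qquad D(u):=\prod_{i<k}\tau_{ik}(u).
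\]
The next statement shows that the football model has no goal value to spare.

\begin{proposition}\label{prop:det}
For every $u\in(0,\infty)^n$ one has $\det P(u)=2^{-n}D(u)^2$, and every solution of \eqref{eq:problem} satisfies $|\det A|=D(u)$. If the strengths are distinct, then \eqref{eq:football} cannot hold with $p=P(u)$ for independent random variables taking values in a common set of fewer than $n$ real numbers.
\end{proposition}

\begin{proof}
By Cauchy's determinant formula,
\[
\det P(u)=\prod_iu_i\cdot\frac{\prod_{i<k}(u_k-u_i)^2}{\prod_{i,k}(u_i+u_k)}=2^{-n}D(u)^2 .
\]
The second claim follows from $\det H=2^{-n}$. If the variables take $m$ values, then $p=AHA^T$ with $A$ of size $n\times m$ and $H$ of order $m$, so $p$ has rank at most $m$.
\end{proof}

\subsection{Main contributions}

We now state our results. The first four are proved in Section~\ref{sec:existence}.

\begin{theorem}[Existence of the football representation]\label{thm:existence}
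For every $n\geq2$ and every $u\in(0,\infty)^n$, the Bradley--Terry matrix $P(u)$ is a football matrix.
\end{theorem}

The proof is constructive. For distinct strengths, a solution of \eqref{eq:problem} is the limit of an explicit system of ordinary differential equations, and the convergence is exponentially fast; see Theorem~\ref{thm:limit}. This particular solution has the following further properties.

\begin{theorem}[Continuity and monotonicity of the goal distributions]\label{thm:selection}
There is a continuous map $\Acal:(0,\infty)^n\to\Dcal_n$, with goal distributions $\mu_1(u),\dots,\mu_n(u)$, such that for every $u$:
\begin{enumerate}[label=(\roman*)]
\item $\Acal(u)$ solves \eqref{eq:problem};
\item all entries of $\Acal(u)$ are strictly positive;
\item if $u_i\leq u_j$, then $\mu_i(u)$ is stochastically dominated by $\mu_j(u)$;
\item $\Acal(cu)=\Acal(u)$ for $c>0$, and permuting the coordinates of $u$ permutes the rows of $\Acal(u)$ in the same way.
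\end{enumerate}
\end{theorem}

As a consequence, the two constructions recalled above can be made to agree for every mean score sequence.

\begin{corollary}[Maximal entropy]\label{cor:entropy}
Let $x$ be a non-decreasing vector satisfying \eqref{eq:moon}. The tournament matrix of maximal entropy with mean scores $x$ is a football matrix, and its goal distributions can be chosen stochastically non-decreasing.
\end{corollary}

The representation also survives small perturbations of the win probabilities.

\begin{theorem}[Stability of the representation]\label{thm:stability}
Let $u\in(0,\infty)^n$ have distinct coordinates. Then every tournament matrix sufficiently close to $P(u)$ is a football matrix. Moreover, near $\Acal(u)$ the solutions of \eqref{eq:problem} form a smooth manifold of dimension $(n-1)(n-2)/2$.
\end{theorem}

\paragraph{Why the logistic function?}
One might expect Theorem~\ref{thm:existence} to hold for any model in which the teams draw independent performances from a location family. The standard example besides Bradley--Terry is Thurstone's model \cite{Th27}, where the logistic function is replaced by the Gaussian distribution function. It turns out that the logistic function already has the lightest possible order of tail decay.

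\begin{theorem}[Non-existence for light tails]\label{thm:tails}
Let $L$ be a continuous distribution function with $L(-t)=1-L(t)$. Suppose that, for some $n\geq3$, the matrix $(L(\lambda_i-\lambda_j))_{i,j}$ is a football matrix for every $\lambda\in\RR^n$. Then
\begin{equation}\label{eq:supermult}
L(-a-b)\geq\tfrac29\,L(-a)L(-b)\qquad\text{for all }a,b\geq0,
\end{equation}
and there are $c,C>0$ with $L(-t)\geq ce^{-Ct}$ for all $t\geq0$. In particular, for every $n\geq3$ some Thurstone model on $n$ teams is not a football model.
\end{theorem}

This theorem is independent of the others and is proved in Appendix~\ref{app}.

\paragraph{Notations.}
We set $N:=\binom n2$ and $s(u):=u_1+\dots+u_n$, and
\[
\Ccal:=\{u\in\RR^n:0<u_1<\dots<u_n\},\qquad \Cbar:=\{u\in\RR^n:0<u_1\leq\dots\leq u_n\}.
\]
The vector of ones is $\one$, and $|\cdot|_1$, $|\cdot|_2$ are the usual norms on $\RR^n$. For a matrix $M$ we put $\|M\|:=\sum_{i,k}|M_{ik}|$. A \emph{rate matrix} is a square matrix with non-negative off-diagonal entries and zero row sums. For laws $\mu,\nu$ on $\{0,\dots,n-1\}$, we write $\mu\lest\nu$ if $\mu([m,\infty))\leq\nu([m,\infty))$ for all $m$, and
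\[
\Wcal_1(\mu,\nu):=\sum_{m=1}^{n-1}\bigl|\mu([m,\infty))-\nu([m,\infty))\bigr| .
\]
This distance is a norm of $\mu-\nu$, and it equals $\mean(\nu)-\mean(\mu)$ when $\mu\lest\nu$.

\section{The Bradley--Terry flow}\label{sec:flow}

The matrix $H$ is the limit of $P(u)$ when all the ratios $u_{i+1}/u_i$ tend to infinity. We therefore look for a path of strengths along which the ratios diverge, and along which each infinitesimal change of $P$ can be undone by a doubly stochastic congruence. This section constructs such a path.

\begin{definition}[Bradley--Terry flow]\label{def:flow}
For $u\in\Ccal$, define the vector $F(u)$ and the symmetric rate matrix $Q(u)$ by
\begin{equation}\label{eq:FQ}
F_i(u):=\sum_{k\neq i}\frac{u_iu_k}{u_i^2-u_k^2},\qquad
Q_{ik}(u):=\frac{u_iu_k}{(u_i+u_k)(u_i-u_k)^2}\quad(k\neq i),
\end{equation}
with $Q_{ii}(u):=-\sum_{k\neq i}Q_{ik}(u)$. We denote by $t\mapsto\Phi_tu$ the maximal solution in $\Ccal$, for $t\geq0$, of $\dot v=F(v)$ with $v(0)=u$.
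\end{definition}

Grouping the terms of $F$ in pairs gives, for $v\in\Ccal$ and $y\in\RR^n$,
\begin{equation}\label{eq:pairs}
\langle F(v),y\rangle=\sum_{i<k}\frac{v_iv_k}{v_k^2-v_i^2}\,(y_k-y_i).
\end{equation}
Taking $y=\one$, we see that $s(\Phi_tu)=s(u)$. The whole construction depends on the following identity.

\begin{proposition}[Evolution of the win probabilities]\label{prop:identity}
Let $u\in\Ccal$, and write $P_t:=P(\Phi_tu)$ and $Q_t:=Q(\Phi_tu)$. As long as the flow is defined,
\begin{equation}\label{eq:identity}
\frac{d}{dt}P_t=-Q_tP_t-P_tQ_t .
\end{equation}
\end{proposition}

\begin{proof}
The flow is autonomous, so it suffices to consider $t=0$. We drop the argument $u$. Fix $i,j$ and put $a:=u_i$, $b:=u_j$. Since $Q$ is symmetric with zero row sums,
\[
(QP+PQ)_{ij}=\sum_{k\neq i}Q_{ik}(P_{kj}-P_{ij})+\sum_{k\neq j}Q_{jk}(P_{ik}-P_{ij}).
\]
The differences are
\[
P_{kj}-P_{ij}=\frac{b\,(u_k-a)}{(u_k+b)(a+b)},\qquad
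P_{ik}-P_{ij}=-\frac{a\,(u_k-b)}{(u_k+a)(a+b)} .
\]
Inserting \eqref{eq:FQ}, we obtain
\begin{equation}\label{eq:bracket}
(QP+PQ)_{ij}=\frac{ab}{a+b}\Biggl[\,\sum_{k\neq i}\frac{w_k}{u_k-a}-\sum_{k\neq j}\frac{w_k}{u_k-b}\Biggr],
\qquad w_k:=\frac{u_k}{(u_k+a)(u_k+b)} .
\end{equation}
For $i=j$ this vanishes, as does the derivative of $P_{ii}=1/2$. Let $i\neq j$. An index $k\notin\{i,j\}$ contributes to the bracket the amount
\[
\frac{u_k\,(a-b)}{(u_k^2-a^2)(u_k^2-b^2)}=\frac1{a+b}\left(\frac{u_k}{u_k^2-a^2}-\frac{u_k}{u_k^2-b^2}\right).
\]
There remain the term $k=j$ of the first sum and the term $k=i$ of the second. As $w_i=w_j=\frac1{2(a+b)}$, together they contribute
\[
\frac1{(a+b)(b-a)}=\frac1{a+b}\left(\frac{b}{b^2-a^2}-\frac{a}{a^2-b^2}\right).
\]
Hence the bracket in \eqref{eq:bracket} equals
\[
\frac1{a+b}\Biggl(\sum_{k\neq i}\frac{u_k}{u_k^2-a^2}-\sum_{k\neq j}\frac{u_k}{u_k^2-b^2}\Biggr)
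=\frac1{a+b}\left(\frac{F_j}{b}-\frac{F_i}{a}\right),
\]
and so $(QP+PQ)_{ij}=(aF_j-bF_i)/(a+b)^2$. On the other hand, the derivative of $u_i/(u_i+u_j)$ in the direction $F$ is $(bF_i-aF_j)/(a+b)^2$.
\end{proof}

\begin{remark}
Matrices with inverse-square entries, attached to a system of repelling particles, are familiar from the Lax pairs of Calogero--Moser systems \cite{Mo75}. They also appear as jump rates in the eigenvector moment flow of Bourgade and Yau \cite{BoYa17}. The form of $Q$ is modelled on these, with an additional factor $1/(u_i+u_k)$, and \eqref{eq:identity} has an anticommutator where a Lax equation has a commutator. No result from those theories is needed here.
\end{remark}

\subsection{Regularity of the Bradley--Terry flow}

The vector field $F$ is singular where two strengths coincide. We show that the flow moves away from this set, at a rate which does not depend on how close to it the flow starts.

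\begin{proposition}[Global existence and separation]\label{prop:global}
Let $u\in\Ccal$. Then $\Phi_tu$ is defined for all $t\geq0$, and
\begin{equation}\label{eq:logD}
\frac{d}{dt}\log D(\Phi_tu)=\sum_{i\neq k}Q_{ik}(\Phi_tu).
\end{equation}
Moreover,
\begin{equation}\label{eq:separation}
D(\Phi_tu)\geq\bigl(1-e^{-t/s(u)}\bigr)^{N/2},\qquad t\geq0 .
\end{equation}
In particular, $P(\Phi_tu)\to H$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Write $v(t):=\Phi_tu$ for $t$ in the maximal interval $[0,t^*)$, and $s:=s(u)$. By Proposition~\ref{prop:det}, the matrix $P_t$ is invertible. Jacobi's formula and \eqref{eq:identity} give
\[
2\frac d{dt}\log D(v)=\frac d{dt}\log\det P_t=-\tr\bigl(P_t^{-1}(Q_tP_t+P_tQ_t)\bigr)=-2\tr Q_t,
\]
which is \eqref{eq:logD}. Thus $\tau_{ik}(v)\geq D(v)\geq D(u)>0$ for all $i\neq k$.

The coordinate $v_n$ is non-decreasing. For $i<n$, discarding the positive terms of $F_i$ yields
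\[
\frac d{dt}\log v_i\geq-\sum_{k>i}\frac{v_k}{(v_k+v_i)^2\,\tau_{ik}(v)}\geq-\frac{n}{D(u)\,v_{i+1}} .
\]
Suppose that $t^*<\infty$. By downward induction on $i$, all coordinates of $v$ are bounded below on $[0,t^*)$ by some $c>0$. Then $v$ stays in $\{y\in\Cbar:y_1\geq c,\ s(y)=s,\ D(y)\geq D(u)\}$, which is a compact subset of $\Ccal$. This contradicts maximality, so $t^*=\infty$.

Next, for $i\neq k$,
\[
Q_{ik}(v)=\frac{\tau_{ik}(v)^{-2}-1}{4(v_i+v_k)}\geq\frac{\tau_{ik}(v)^{-2}-1}{4s}.
\]
Set $z(t):=D(v(t))^{2/N}$. By \eqref{eq:logD} and the inequality of arithmetic and geometric means,
\[
\frac{\dot z}{z}=\frac4N\sum_{i<k}Q_{ik}(v)\geq\frac1s\Biggl(\frac1N\sum_{i<k}\tau_{ik}(v)^{-2}-1\Biggr)\geq\frac1s\left(\frac1z-1\right).
\]
Hence $\dot z\geq(1-z)/s$, so that $1-z(t)\leq e^{-t/s}$. This is \eqref{eq:separation}. Finally, for $i>k$ we have $P(v)_{ik}=(1+\tau_{ik}(v))/2\geq(1+D(v))/2$, which tends to $1$.
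\end{proof}

The next two estimates will only be used to treat teams of equal strength. The first is an instance of the principle that order-preserving maps which conserve mass are non-expansive in $L^1$; see Crandall and Tartar \cite{CrTa80}.

\begin{proposition}[Non-expansiveness and small times]\label{prop:nonexp}
For all $u,u'\in\Ccal$ and $t\geq0$,
\begin{equation}\label{eq:nonexp}
|\Phi_tu-\Phi_tu'|_1\leq|u-u'|_1,
\qquad
|\Phi_tu-u|_2^2\leq\frac{n\,s(u)}2\,t .
\end{equation}
\end{proposition}

\begin{proof}
For $v\in\Ccal$ and $k\neq i$,
\[
\frac{\partial F_i}{\partial v_k}(v)=\frac{v_i(v_i^2+v_k^2)}{(v_i^2-v_k^2)^2}>0,
\]
and $\sum_iF_i=0$. Therefore the transpose of the Jacobian $JF(v)$ is a rate matrix. Since $\Ccal$ is convex, the difference $w(t):=\Phi_tu-\Phi_tu'$ satisfies $\dot w^T=w^TG(t)$, with the rate matrix
\[
G(t):=\int_0^1JF\bigl(\Phi_tu'+\theta w(t)\bigr)^T\,d\theta .
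\]
By Lemma~\ref{lem:linear}, $w(t)^T=w(0)^TM(t)$ for a stochastic matrix $M(t)$. This proves the first inequality.

Now let $v(t):=\Phi_tu$. Formula \eqref{eq:pairs} with $y=u$ shows that $\langle v(t)-u,u\rangle\geq0$, and so $|v(t)-u|_2^2\leq|v(t)|_2^2-|u|_2^2$. With $y=v$ it gives
\[
\frac d{dt}|v|_2^2=2\sum_{i<k}\frac{v_iv_k}{v_i+v_k}\leq\frac12\sum_{i<k}(v_i+v_k)=\frac{(n-1)\,s(u)}2,
\]
and the second inequality follows by integration.
\end{proof}

\section{Existence and continuity of the goal distributions}\label{sec:existence}

In this section we integrate \eqref{eq:identity}. We first solve \eqref{eq:problem} for strengths in $\Ccal$, and then pass to arbitrary strengths by continuity.

\begin{definition}[Transition matrices]
For $u\in\Ccal$, let $A_t(u)$, $t\geq0$, be the solution of the linear equation
\begin{equation}\label{eq:At}
\frac d{dt}A_t(u)=A_t(u)\,Q(\Phi_tu),\qquad A_0(u)=\mathrm{Id}.
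\end{equation}
\end{definition}

\begin{lemma}\label{lem:At}
Let $u\in\Ccal$ and $t\geq0$. The matrix $A_t(u)$ is doubly stochastic and maps non-decreasing vectors to non-decreasing vectors. Moreover,
\begin{equation}\label{eq:congruence}
P(u)=A_t(u)\,P(\Phi_tu)\,A_t(u)^T,\qquad x(u)=A_t(u)\,x(\Phi_tu).
\end{equation}
\end{lemma}

\begin{proof}
The function $q(a,b):=ab/\bigl((a+b)(a-b)^2\bigr)$ satisfies
\[
\frac{\partial}{\partial a}\log q(a,b)=\frac{b}{a(a+b)}-\frac2{a-b},
\]
which is positive for $0<a<b$ and negative for $a>b>0$. Hence $Q(v)$ satisfies \eqref{eq:monotone-rates} for every $v\in\Ccal$. As $Q(v)$ is also symmetric, the first two claims follow from Lemma~\ref{lem:linear}. By \eqref{eq:At} and Proposition~\ref{prop:identity},
\[
\frac d{dt}\bigl(A_tP_tA_t^T\bigr)=A_t\bigl(Q_tP_t+\dot P_t+P_tQ_t\bigr)A_t^T=0,
\]
which gives the first identity in \eqref{eq:congruence}. For the second, apply the first to $\one$ and use $P(v)\one=x(v)+\frac12\one$.
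\end{proof}

\begin{theorem}[Solution for distinct strengths]\label{thm:limit}
For every $u\in\Ccal$, the limit $\Acal(u):=\lim_{t\to\infty}A_t(u)$ exists and solves \eqref{eq:problem}. For $t>0$,
\begin{equation}\label{eq:rate}
\|\Acal(u)-A_t(u)\|\leq-N\log\bigl(1-e^{-t/s(u)}\bigr).
\end{equation}
The map $\Acal$ is continuous on $\Ccal$, its entries are strictly positive, and its goal distributions satisfy $\mu_1(u)\lest\dots\lest\mu_n(u)$. Finally, for $t\geq0$ and $c>0$,
\begin{equation}\label{eq:cocycle}
\Acal(u)=A_t(u)\,\Acal(\Phi_tu),\qquad\Acal(cu)=\Acal(u).
\end{equation}
\end{theorem}

\begin{proof}
Since $A_r$ is non-negative with unit column sums, $\|A_rQ_r\|\leq\|Q_r\|=2\sum_{i\neq k}(Q_r)_{ik}$. By \eqref{eq:logD}, for $t<t'$,
\[
\|A_{t'}(u)-A_t(u)\|\leq2\log\frac{D(\Phi_{t'}u)}{D(\Phi_tu)}\leq-2\log D(\Phi_tu).
\]
Together with \eqref{eq:separation}, this shows that the limit exists and satisfies \eqref{eq:rate}. It belongs to $\Dcal_n$ by Lemma~\ref{lem:At}. Letting $t\to\infty$ in \eqref{eq:congruence} and using Proposition~\ref{prop:global}, we obtain
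\[
P(u)=\Acal(u)\,H\,\Acal(u)^T .
\]

Each map $u\mapsto A_t(u)$ is continuous on $\Ccal$, by continuous dependence on initial data. The convergence in \eqref{eq:rate} is locally uniform, so $\Acal$ is continuous. By Lemma~\ref{lem:At}, $\Acal(u)$ maps the indicator vector of $\{m,\dots,n\}$ to a non-decreasing vector for every $m$. This is the stochastic ordering of its rows.

To prove positivity, set $E_k(t):=\exp\bigl(-\int_0^t(Q_r)_{kk}\,dr\bigr)$. By \eqref{eq:logD}, we have $1\leq E_k(t)\leq1/D(u)$. Equation \eqref{eq:At} gives
\[
\frac d{dt}\bigl(E_k(t)(A_t)_{ik}\bigr)=E_k(t)\sum_{l\neq k}(A_t)_{il}(Q_t)_{lk}\geq0 .
\]
For $k=i$ it follows that $(A_t)_{ii}\geq D(u)$ for all $t$. For $k\neq i$, the term $l=i$ then makes the derivative strictly positive. In both cases $\Acal(u)_{ik}\geq D(u)E_k(1)(A_1)_{ik}>0$.

Uniqueness for \eqref{eq:At} yields $A_{t+r}(u)=A_t(u)A_r(\Phi_tu)$. Since $F(cu)=F(u)$ and $Q(cu)=Q(u)/c$, we also have $\Phi_{cr}(cu)=c\,\Phi_ru$ and $A_{cr}(cu)=A_r(u)$. Letting $r\to\infty$ gives \eqref{eq:cocycle}.
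\end{proof}

\begin{remark}[Martingale interpretation]
Let $(I_t)_{t\geq0}$ be the Markov chain on $\{1,\dots,n\}$ with jump rates $Q(\Phi_tu)$. If $I_0$ is uniform, so is every $I_t$, and by \eqref{eq:logD} the expected total number of jumps is $-\frac1n\log D(u)$. The chain is therefore eventually equal to some $I_\infty$, and $\mu_i(u)$ is the law of $I_\infty-1$ given $I_0=i$. By \eqref{eq:congruence}, applied at each point of the trajectory, $x_{I_t}(\Phi_tu)$ is a martingale with limit $I_\infty-1$. For two independent chains $I$ and $I'$, the process $P(\Phi_tu)_{I_tI'_t}$ is a martingale as well. It starts at the Bradley--Terry probability and converges to the result of the football match.
\end{remark}

Theorem~\ref{thm:limit} already suffices for Theorem~\ref{thm:existence}. For Theorem~\ref{thm:selection} we need one more ingredient, which is proved in Section~\ref{sec:ties}.

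\begin{proposition}[Extension to equal strengths]\label{prop:ties}
The map $\Acal:\Ccal\to\Dcal_n$ has a continuous extension to $\Cbar$, and all entries of this extension are strictly positive.
\end{proposition}

We can now prove the results announced in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Relabelling the teams only permutes the rows of $A$, so we may assume that $u\in\Cbar$. For $u\in\Ccal$ the claim is part of Theorem~\ref{thm:limit}. The general case follows because $\Ccal$ is dense in $\Cbar$, the map $P$ is continuous, and the set of football matrices is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Consider the extension given by Proposition~\ref{prop:ties}. By continuity, it solves \eqref{eq:problem}, is invariant under scaling, and has stochastically non-decreasing rows on all of $\Cbar$. If $u_i=u_j$, then $\mu_i(u)$ and $\mu_j(u)$ are stochastically ordered and, by \eqref{eq:means}, have the same mean. Hence they coincide.

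For arbitrary $u$, choose a permutation $\sigma$ with $u^\sigma:=(u_{\sigma(1)},\dots,u_{\sigma(n)})\in\Cbar$, and let row $\sigma(i)$ of $\Acal(u)$ be row $i$ of $\Acal(u^\sigma)$. Teams of equal strength have equal rows, so the result does not depend on $\sigma$. The map so defined is continuous on each of the relatively closed sets $\{u:u^\sigma\in\Cbar\}$. These finitely many sets cover $(0,\infty)^n$, so it is continuous. Properties (i)--(iv) hold by construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Let $k_1<\dots<k_m=n$ be the indices at which equality holds in \eqref{eq:moon}, let $k_0:=0$, and put $B_r:=\{k_{r-1}+1,\dots,k_r\}$. The first $k_r$ teams collect $\binom{k_r}2$ points in their mutual matches. Every tournament matrix with mean scores $x$ therefore has $p_{ij}=0$ for $i\leq k_r<j$. Its restriction to $B_r$ has mean scores $(x_i-k_{r-1})_{i\in B_r}$, and this is the only constraint on the blocks. For $1\leq l<|B_r|$, the first $l$ of these scores have sum greater than
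\[
\binom{k_{r-1}+l}2-\binom{k_{r-1}}2-l\,k_{r-1}=\binom l2 .
\]
The entropy is additive over the blocks, so by Joe's theorem the maximizer is a Bradley--Terry matrix on each block with at least two teams. Apply Theorem~\ref{thm:selection} to these blocks, and use the matrix $(1)$ for blocks with one team. The direct sum of the resulting doubly stochastic matrices has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The map $A\mapsto AHA^T$ sends the affine space of matrices with unit row and column sums, of dimension $(n-1)^2$, into the affine space $\{p:p+p^T=\one\one^T\}$, of dimension $N$. By Theorem~\ref{thm:selection}(ii), the set $\Dcal_n$ is a neighbourhood of $\Acal(u)$ in the first space. As $(n-1)^2-N=(n-1)(n-2)/2$, it suffices to show that the map is a submersion at $\Acal(u)$.

Write $P:=P(u)$. For $y,z\in\one^\perp$, the derivative in the direction $yz^T\Acal(u)$ is $yz^TP+Pzy^T$. Let $W$ be a skew-symmetric matrix orthogonal to all these derivatives. Since $P^Tz=-Pz$ for $z\in\one^\perp$, this means that
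\[
y^TWv=0\qquad\text{for all }y\in\one^\perp\text{ and }v\in V:=P(\one^\perp).
\]
By Proposition~\ref{prop:det}, $V$ is a hyperplane. It differs from $\one^\perp$, because the column sums $n-\frac12-x_j(u)$ of $P$ are not all equal. Thus $V+\one^\perp=\RR^n$, and by skew-symmetry $Z:=V\cap\one^\perp$ lies in the kernel of $W$. Choose $y\in\one^\perp\setminus Z$ and $v\in V\setminus Z$. Then $\RR^n=Z\oplus\RR y\oplus\RR v$ and $y^TWv=0$, so $W=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ties}}\label{sec:ties}

\paragraph{Idea of the proof.}
When two strengths are close, the rates in \eqref{eq:At} are initially very large, and we do not try to control $A_t(u)$ directly. Instead we compare $\Acal(u)$ with $\Acal(\Phi_tu)$. For fixed $t>0$, the latter is a uniformly continuous function of $u$, because the flow is non-expansive and separates the strengths. For small $t$ the two matrices are close. Indeed, $A_t(u)$ essentially mixes only teams with almost equal scores, and stochastic ordering forces such teams to have almost equal goal distributions.

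\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Fix $\varepsilon>0$ and set
\[
K:=\{u\in\Ccal:u_1\geq\varepsilon,\ s(u)\leq1/\varepsilon\},\qquad
K':=\{v\in\Cbar:v_1\geq\varepsilon/2,\ s(v)\leq1/\varepsilon\}.
\]
The set $\Ccal$ is dense in $\Cbar$, and every point of $\Cbar$ has a neighbourhood whose intersection with $\Ccal$ lies in $K$ for some $\varepsilon$. It is therefore enough to show that $\Acal$ is uniformly continuous on $K$, with entries bounded away from zero.

\medskip
\noindent\emph{Step 1.}
Let $0<t\leq t_0:=\varepsilon^3/(2n)$. By \eqref{eq:nonexp}, we have $|\Phi_tu-u|_2\leq\varepsilon/2$ for $u\in K$. Together with \eqref{eq:separation}, this gives
\[
\Phi_t(K)\subseteq K_t:=\bigl\{v\in K':D(v)\geq(1-e^{-\varepsilon t})^{N/2}\bigr\}.
\]
The set $K_t$ is a compact subset of $\Ccal$, so $\Acal$ is uniformly continuous on it. Since $\Phi_t$ is non-expansive, $\Acal\circ\Phi_t$ is uniformly continuous on $K$.

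Moreover, all entries of $\Acal$ on $K_{t_0}$ are at least some $c>0$. By \eqref{eq:cocycle}, each row of $\Acal(u)$ is a convex combination of the rows of $\Acal(\Phi_{t_0}u)$. Hence the same lower bound holds on $K$.

\medskip
\noindent\emph{Step 2.}
Let $u\in K$ and $0<t\leq t_0$, and write $v:=\Phi_tu$, $y:=x(v)$ and $A:=A_t(u)$. By \eqref{eq:cocycle}, $\mu_i(u)=\sum_kA_{ik}\mu_k(v)$. The laws $\mu_k(v)$ are stochastically ordered with means $y_k$, so $\Wcal_1(\mu_k(v),\mu_i(v))=|y_k-y_i|$. Using convexity, the fact that $A$ is doubly stochastic, and \eqref{eq:congruence}, we get
\[
\sum_{i}\Wcal_1\bigl(\mu_i(u),\mu_i(v)\bigr)^2\leq\sum_{i,k}A_{ik}(y_k-y_i)^2
=2\langle y,y-Ay\rangle\leq2n^{3/2}\,|x(v)-x(u)|_2 .
\]
Both $u$ and $v$ lie in the compact set $K'$, on which $x$ is uniformly continuous, and $|v-u|_2^2\leq nt/(2\varepsilon)$. Thus $\Acal\circ\Phi_t\to\Acal$ uniformly on $K$ as $t\downarrow0$. By Step~1, $\Acal$ is uniformly continuous on $K$.
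\end{proof}

\appendix
\section{Postponed proofs and auxiliary results}\label{app}

We first record the facts about linear equations used above. They are standard in the theory of monotone Markov chains, see Keilson and Kester \cite{KeKe77}, and we include the short argument.

\begin{lemma}[Linear equations driven by rate matrices]\label{lem:linear}
Let $G(t)$, $t\geq0$, be a continuous family of rate matrices, and let $M$ solve $\dot M=MG$ with $M(0)=\mathrm{Id}$. Then $M(t)$ is stochastic. If every $G(t)$ is symmetric, then $M(t)$ is doubly stochastic. If every $G(t)$ satisfies
\begin{equation}\label{eq:monotone-rates}
G_{ik}\leq G_{i+1,k}\quad\text{for }k>i+1,\qquad G_{ik}\geq G_{i+1,k}\quad\text{for }k<i<n,
\end{equation}
then $M(t)$ maps non-decreasing vectors to non-decreasing vectors.
\end{lemma}

\begin{proof}
The matrix $M(t)$ is the limit, as $\ell\to\infty$, of the ordered products of the matrices $\mathrm{Id}+hG(jh)$, $0\leq j<\ell$, where $h=t/\ell$. All three properties are preserved under products and limits. It thus suffices to check them for $\mathrm{Id}+hG$ when $2h\max_i|G_{ii}|\leq1$. The first two are immediate.

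For the third, constants are preserved, so it is enough to consider the indicator vector $f$ of $\{m,\dots,n\}$, where $2\leq m\leq n$. We have $(Gf)_i=\sum_{k\geq m}G_{ik}$ for $i<m$, and $(Gf)_i=-\sum_{k<m}G_{ik}$ for $i\geq m$. By \eqref{eq:monotone-rates}, the vector $f+hGf$ is non-decreasing on each of these two ranges. Its increment from $m-1$ to $m$ is at least $1-2h\max_i|G_{ii}|\geq0$.
\end{proof}

The obstruction behind Theorem~\ref{thm:tails} already appears with three teams.

\begin{lemma}\label{lem:three}
Every football matrix of order $3$ satisfies $p_{13}\geq\frac29\,p_{12}\,p_{23}$.
\end{lemma}

\begin{proof}
Put $\alpha:=\PP(X_1\geq1)=1-A_{11}$ and $\beta:=\PP(X_3\leq1)=1-A_{33}$. The column sums give $\PP(X_2=0)\leq\alpha$ and $\PP(X_2=2)\leq\beta$. Therefore
\[
p_{12}\leq\PP(X_1\geq1)+\tfrac12\PP(X_2=0)\leq\tfrac32\alpha,\qquad
p_{23}\leq\PP(X_3\leq1)+\tfrac12\PP(X_2=2)\leq\tfrac32\beta .
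\]
By independence, $p_{13}\geq\frac12\PP(X_1\geq X_3)\geq\frac12\alpha\beta\geq\frac29p_{12}p_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Fix $a,b\geq0$, take $\lambda=(0,a,a+b,R,\dots,R)$ and let $R\to\infty$. By compactness, the limit $p$ is a football matrix, say $p=AHA^T$. It satisfies $p_{ij}=0$ for $i\leq3<j$, so its first three mean scores add up to $3$. Put $m_k:=A_{1k}+A_{2k}+A_{3k}\in[0,1]$. Then $\sum_km_k=3$, and $\sum_k(k-1)m_k=3$ by \eqref{eq:means}. Consequently,
\[
\sum_{k\leq3}\bigl(\tfrac72-k\bigr)(1-m_k)+\sum_{k>3}\bigl(k-\tfrac72\bigr)m_k=0 .
\]
All terms are non-negative, so $m_k=1$ for $k\leq3$ and $m_k=0$ for $k>3$. The upper left block of order $3$ of $A$ is thus doubly stochastic, and it produces the win probabilities of the first three teams. Lemma~\ref{lem:three} now gives \eqref{eq:supermult}.

Since $L$ is continuous and $L(0)=1/2$, there is $h>0$ with $L(-h)\geq1/4$. Iterating \eqref{eq:supermult} yields $L(-mh)\geq\frac12\,18^{-m}$ for every integer $m\geq0$. By monotonicity, $L(-t)\geq\frac1{36}\,18^{-t/h}$ for all $t\geq0$. The Gaussian distribution function satisfies no bound of this form.
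\end{proof}

\end{document}
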